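\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem}{Theorem}
\newcommand{\LL}{\mathcal L}

\begin{document}

\baselineskip=17pt

\title{A simple proof of Tolev's theorem on the ternary Goldbach problem in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Vinogradov's theorem \cite{Vin} of 1937 counts the representations of a large odd number $N$
as a sum of three primes. If each prime is confined to a reduced class $l_i$ modulo $k_i$,
the quantity to be studied is
\[
\mathcal R_{{\bf k},{\bf l}}(N)=
\sum_{\substack{p_1+p_2+p_3=N\\ p_i\equiv l_i \pmod{k_i},\ i=1,2,3}}\log p_1\log p_2\log p_3 .
\]
Its expected value, with the singular series written out as in \cite[\S 2.1]{Hal-3}, is
\begin{equation}\label{main}
\mathcal M_{{\bf k},{\bf l}}(N)
=\frac{N^2\,\mathfrak S_{{\bf k},{\bf l}}(N)}{2\varphi(k_1)\varphi(k_2)\varphi(k_3)}
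=\frac{N^2}{2}\sum_{q=1}^{\infty}\sum_{\substack{a \bmod q\\ (a,q)=1}}
e\Big(-\frac{aN}{q}\Big)\prod_{i=1}^3 c_{k_i,l_i}(a,q),
\end{equation}
where\footnote{In \cite{Hal-3} the singular series is defined to be $0$ if
$(k_1,k_2,k_3)\nmid N-l_1-l_2-l_3$. This agrees with \eqref{main}. Indeed, if $k_1k_2k_3\mid D$, then by
orthogonality the terms of the series with $q\mid D$ add up to $D\varphi(D)^{-3}$ times the number of solutions of
$b_1+b_2+b_3\equiv N \pmod D$ in reduced classes with $b_i\equiv l_i\pmod{k_i}$.}
\begin{equation}\label{defc}
c_{k,l}(a,q)=\frac{1}{\varphi([k,q])}
\sum_{\substack{b\bmod q,\ (b,q)=1\\ b\equiv l \pmod{(k,q)}}}e\Big(\frac{ab}{q}\Big).
\end{equation}
Put $\Delta_{{\bf k},{\bf l}}(N)=\mathcal R_{{\bf k},{\bf l}}(N)-\mathcal M_{{\bf k},{\bf l}}(N)$ and $\LL=\log N$.

\bigskip

For small moduli the asymptotic formula goes back to Zulauf \cite{Zul}. For large moduli there are
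mean value estimates of Bombieri--Vinogradov type. The case of one progression was treated by
Tolev \cite{Tol-1} and Halupczok \cite{Hal-2}, and that of two progressions by Peneva and
Tolev \cite{Pen-Tol} and by Halupczok \cite{Hal-3}. The purpose of this note is to give a simpler proof
of the following result of Tolev \cite{Tol-3}, in which all three primes are restricted.

\begin{theorem}
Let $l_3$ be a positive integer and let $\lambda$ be a real sequence bounded by $1$ in absolute value.
To every $A>0$ there corresponds $B=B(A)>0$ for which
\[
\mathcal E^*:=\sum_{k_1,k_2\le\sqrt N\LL^{-B}}\ \max_{\substack{(l_1,k_1)=1\\ (l_2,k_2)=1}}
\Bigg|\sum_{\substack{k_3\le N^{1/3}\LL^{-B}\\ (k_3,l_3)=1}}\lambda(k_3)\,\Delta_{{\bf k},{\bf l}}(N)\Bigg|
\ll N^2\LL^{-A}.
\]
\end{theorem}

\bigskip

The proof in \cite{Tol-3}, which is the only one we know of, has three parts. The central one removes $l_1$ and $l_2$
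from the minor arc integral. It uses a dyadic decomposition, a double integral with the kernel
$\min(N/k_2,\|(\alpha-\beta)k_2\|^{-1})$, and the Fourier expansion of that kernel.
We replace all this by one application of Cauchy's inequality with a periodic weight, formula \eqref{cauchy} below.

The other two parts are not carried out in \cite{Tol-3}, which refers for them to \cite{Tol-2} and \cite{Hal-3}.
Here both are proved in full. On the major arcs we start as in \cite{Hal-3}, but we sum over each modulus
before multiplying the three factors, so the singular series never has to be evaluated or factorised.
The last part is a bound for exponential sums over primes in progressions, on average over the moduli.
Such bounds can be obtained by Fourier expansion and Weyl differencing
(see \cite{Mik} and \cite[Appendix B]{MS}, and \cite{ST} for generalisations).
We use instead two identities between three nearby squares.

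The general plan, the intermediate bound in terms of Fourier coefficients at common multiples of $k_1$ and $k_2$,
and its treatment by Bessel's inequality are Tolev's. Our estimate for a single modulus is Vaughan's classical argument
\cite[Chapter 25]{Dav}, run inside a progression as in Balog and Perelli \cite{BP}.
The step with three squares uses divided differences to prove an easy case of a known principle: a polynomial which is often very close
to an integer has nearly rational coefficients (compare \cite[\S 4]{GT}).

\bigskip

Throughout, $N$ is large, $p$ is a prime, and implied constants depend at most on $A$.
The symbols $\varphi$, $\mu$, $\Lambda$, $\tau$ denote the functions of Euler, M\"obius and von Mangoldt and the divisor function,
and $[k,q]$ is the least common multiple. We put $e(\alpha)=e^{2\pi i\alpha}$ and let $\|\alpha\|$ be the distance from $\alpha$ to
$\mathbb Z$. A maximum over $l$ or $l_i$ is taken over the reduced classes modulo $k$ or $k_i$.

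Besides Vaughan's identity and elementary estimates for $\varphi$ and $\tau$, we quote two textbook results.
The first is the Bombieri--Vinogradov theorem \cite[Chapter 28]{Dav}: if
\[
E(m)=\max_{0\le y\le N}\ \max_{(b,m)=1}\Bigg|\sum_{\substack{p\le y\\ p\equiv b\,(m)}}\log p-\frac{y}{\varphi(m)}\Bigg|,
\]
then for each $C>0$ there is $C'>0$ such that $\sum_{m\le\sqrt N\LL^{-C'}}E(m)\ll_C N\LL^{-C}$.
The second \cite[Chapter 25]{Dav} says that if $(a,q)=1$, $|\theta-a/q|\le q^{-2}$ and $X\ge Y\ge1$, then
\begin{equation}\label{minsum}
\sum_{1\le t\le Y}\min\Big(\frac Xt,\frac1{\|t\theta\|}\Big)\ll\Big(\frac Xq+Y+q\Big)\log(2qY).
\end{equation}

\bigskip

{\bf Proof of the Theorem:} Set
\[
Z=\LL^{4A+42},\qquad Q=Z^7,\qquad K=\sqrt N\LL^{-B},\qquad H=N^{1/3}\LL^{-B},
\]
and take $B=B(A)$ so large that
\begin{equation}\label{BV}
\LL^B\ge Q,\qquad\qquad \sum_{m\le KQ}E(m)\ll NQ^{-7}.
\end{equation}
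Let $\mathfrak M\subset\mathbb R/\mathbb Z$ be the union of the arcs $|\alpha-a/q|\le Q/N$ with $1\le a\le q\le Q$ and $(a,q)=1$.
These arcs are disjoint and have total length $O(Q^3/N)$. On the complement $\mathfrak m$ we have
\begin{equation}\label{minor}
\|q\alpha\|>Q/N\qquad\text{for}\qquad 1\le q\le Q.
\end{equation}
Write
\[
S_{k,l}(\alpha)=\sum_{\substack{p\le N\\ p\equiv l\,(k)}}(\log p)\,e(\alpha p),\qquad\qquad
G(\alpha)={\bf 1}_{\mathfrak m}(\alpha)\sum_{\substack{k\le H\\ (k,l_3)=1}}\lambda(k)S_{k,l_3}(\alpha),
\]
and abbreviate $S_{k_i,l_i}$ to $S_i$. For $k\le K$ we have the trivial bounds
\begin{equation}\label{triv}
S_{k,l}(\alpha)\ll \frac{N\LL}{k},\qquad\qquad \int_0^1|S_{k,l}|^2\,d\alpha\ll\frac{N\LL^2}{k}.
\end{equation}
Since $\mathcal R_{{\bf k},{\bf l}}(N)=\int_0^1S_1S_2S_3\,e(-N\alpha)\,d\alpha$, we have
$\mathcal E^*\le\mathcal E_1+\mathcal E_2$ with
\begin{align*}
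\mathcal E_1&=\sum_{k_1,k_2,k_3\le K}\ \max_{l_1,l_2,l_3}
\Big|\int_{\mathfrak M}S_1S_2S_3\,e(-N\alpha)\,d\alpha-\mathcal M_{{\bf k},{\bf l}}(N)\Big|,\\
\mathcal E_2&=\sum_{k_1,k_2\le K}\ \max_{l_1,l_2}\int_0^1|S_1S_2G|\,d\alpha .
\end{align*}

\bigskip

We begin with $\mathcal E_1$. M\"obius inversion of the condition $(b,q)=1$ splits the sum in \eqref{defc} into
at most $\tau(q)$ sums, each over one class modulo a divisor of $q$. As $(a,q)=1$, each of these vanishes unless it has just one term.
Hence $|c_{k,l}(a,q)|\le\tau(q)/\varphi([k,q])$. Now $[k,q]=qj$ with $j=k/(k,q)$, and a given $j$ comes from at most $\tau(q)$ values of $k$.
Using $\varphi(qj)\ge\varphi(q)\varphi(j)$, we get for every $q$
\begin{equation}\label{sumc}
\sum_{k\le K}\max_l|c_{k,l}(a,q)|\le\frac{\tau^2(q)}{\varphi(q)}\sum_{j\le K}\frac1{\varphi(j)}\ll\LL\,q^{-5/6}.
\end{equation}
In particular the series in \eqref{main} converges absolutely.

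For $\alpha=a/q+\beta$ on the major arc around $a/q$ put
\[
T_{k,l}(\alpha)=c_{k,l}(a,q)V(\beta),\qquad\qquad V(\beta)=\int_0^Ne(\beta y)\,dy .
\]
The primes $p\nmid q$ occurring in $S_{k,l}$ fall into at most $q$ reduced classes modulo $[k,q]$, one for each $b$ in \eqref{defc}.
Partial summation in each class gives $S_{k,l}-T_{k,l}\ll Q^2E([k,q])+\LL$.
A given $[k,q]$ comes from at most $Q$ values of $k$, so \eqref{BV}, \eqref{triv} and \eqref{sumc} show that on $\mathfrak M$
\[
\sum_{k\le K}\max_l|S_{k,l}-T_{k,l}|\ll NQ^{-4},\qquad
\sum_{k\le K}\max_l\big(|S_{k,l}|+|T_{k,l}|\big)\ll N\LL^2 .
\]
Thus replacing the factors $S_i$ by $T_{k_i,l_i}$, one at a time, changes $\mathcal E_1$ by
$\ll Q^3N^{-1}\cdot NQ^{-4}\cdot(N\LL^2)^2$.
After this replacement the integral over $\mathfrak M$ equals the part $q\le Q$ of the series in \eqref{main}, multiplied by
\[
\int_{-Q/N}^{Q/N}V(\beta)^3e(-N\beta)\,d\beta=\frac{N^2}{2}+O(N^2Q^{-2}).
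\]
(The integral over $\mathbb R$ is $N^2/2$ by Fourier inversion, and $|V(\beta)|\le|\beta|^{-1}$.) By \eqref{sumc},
\begin{equation}\label{E1}
\mathcal E_1\ll \frac{N^2\LL^4}{Q}+N^2\LL^3\Big(Q^{-2}\sum_{q\le Q}q^{-3/2}+\sum_{q>Q}q^{-3/2}\Big)\ll N^2\LL^{-A}.
\end{equation}

\bigskip

We turn to $\mathcal E_2$. All we need to know about $G$ is that
\begin{equation}\label{G}
\int_0^1|G|^2\,d\alpha\ll N\LL^5,\qquad\qquad \sup_\alpha|G(\alpha)|\ll N\LL^5Z^{-1/2}.
\end{equation}
The second bound is proved at the end. The first follows from Parseval's identity on writing $k=gu$, $k'=gv$ with $g=(k,k')$:
\[
\int_0^1|G|^2\,d\alpha\ll\LL^2\sum_{k,k'\le H}\frac{N}{[k,k']}\le N\LL^2\sum_{g,u,v\le H}\frac1{guv}\ll N\LL^5 .
\]

Fix $k_1,k_2,l_1,l_2$. We may suppose that $S_2$ is not identically zero. Then the weight
\[
W(\alpha)=\frac1{k_1}\sum_{j=1}^{k_1}\Big|S_2\Big(\alpha+\frac j{k_1}\Big)\Big|^2
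\]
is positive at all but finitely many points of $[0,1]$, and by Cauchy's inequality
\begin{equation}\label{cauchy}
\Big(\int_0^1|S_1S_2G|\,d\alpha\Big)^2\le\int_0^1\frac{|S_1|^2}{W}\,|S_2|^2\,d\alpha\ \int_0^1W|G|^2\,d\alpha .
\end{equation}
Both $|S_1|$ and $W$ have period $1/k_1$. Averaging over the shifts by $j/k_1$, we see that the first integral on the right
equals $\int_0^1|S_1|^2\,d\alpha$. As for the second, the frequencies $n$ of $|S_2|^2$ satisfy $|n|\le N$ and $k_2\mid n$,
their coefficients are at most $\int_0^1|S_2|^2\,d\alpha$ in modulus, and $W$ retains only the terms with $k_1\mid n$.
So \eqref{triv} yields
\[
\Big(\int_0^1|S_1S_2G|\,d\alpha\Big)^2\ll\frac{N^2\LL^4}{k_1k_2}
\sum_{\substack{|n|\le N\\ k_1\mid n,\ k_2\mid n}}|\rho(n)|,\qquad
\rho(n)=\int_0^1|G|^2e(n\alpha)\,d\alpha ,
\]
uniformly in $l_1$ and $l_2$. We take square roots and sum over $k_1,k_2$ by Cauchy's inequality. This gives
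\[
\mathcal E_2^2\ll N^2\LL^6\Big(K^2\rho(0)+\sum_{n=1}^N\tau^2(n)|\rho(n)|\Big).
\]
By Bessel's inequality and \eqref{G} we have $\sum_n|\rho(n)|^2\le\int_0^1|G|^4\,d\alpha\ll N^3\LL^{15}Z^{-1}$.
Since $\sum_{n\le N}\tau^4(n)\ll N\LL^{15}$, the sum in the last display is $O(N^2\LL^{15}Z^{-1/2})$. Consequently
\begin{equation}\label{E2}
\mathcal E_2^2\ll N^4\big(\LL^{11-2B}+\LL^{21}Z^{-1/2}\big)\ll N^4\LL^{-2A}.
\end{equation}

\bigskip

We now prove the second bound in \eqref{G}. Fix $\alpha\in\mathfrak m$, and call $k\le H$ {\it exceptional} if
\begin{equation}\label{exc}
\|rk^2\alpha\|\le Zk^2/N\qquad\text{for some integer } r \text{ with } 1\le r\le Z.
\end{equation}
By \eqref{minor}, no $k\le Z^2$ is exceptional. Suppose that $k$, $k+u$, $k+v$ are exceptional with the same $r$, where $0<u<v<Z^2$.
The positive integer $d=2uv(v-u)\le Z^6$ satisfies
\begin{align*}
d&=2(v-u)\,k^2-2v\,(k+u)^2+2u\,(k+v)^2,\\
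dk&=(u^2-v^2)\,k^2+v^2(k+u)^2-u^2(k+v)^2 .
\end{align*}
Multiply both identities by $r\alpha$ and put $\gamma=dr\alpha$. By \eqref{exc} and \eqref{BV}, both $\|\gamma\|$ and $\|k\gamma\|$
are at most $3Z^5H^2/N<1/(2k)$. But $\|k\theta\|=k\|\theta\|$ whenever $\|\theta\|\le1/(2k)$, so
\[
k^2\|\gamma\|=k\|k\gamma\|=\|k^2\gamma\|\le d\,\|rk^2\alpha\|\le Qk^2/N .
\]
This contradicts \eqref{minor} with $q=dr$. Hence each interval $(jZ^2,(j+1)Z^2]$ contains at most $2Z$ exceptional moduli.
By \eqref{triv}, their total contribution to $G(\alpha)$ is
\begin{equation}\label{bad}
\ll N\LL\sum_{1\le j\le H}\frac{Z}{jZ^2}\ll\frac{N\LL^2}{Z}.
\end{equation}

\bigskip

Now let $k\le H$ be non-exceptional and $(l,k)=1$. Let $s$ be $k$ or $k^2$.
Dirichlet's theorem gives coprime $a,q$ with $1\le q\le N/(sZ)$ and $|qs\alpha-a|\le sZ/N$.
Then $\|qk^2\alpha\|\le Zk^2/N$, so $q>Z$, and \eqref{minsum} gives
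\begin{equation}\label{lin}
\sum_{1\le t\le N/(sZ)}\min\Big(\frac N{st},\frac1{\|st\alpha\|}\Big)\ll\frac{N\LL}{sZ}\qquad\qquad(s=k,\ k^2).
\end{equation}
Put $U=N^{1/3}$, so that $kZ\le U$ and $U^2\le N/(kZ)$.
With subscripts denoting restriction to arguments $\le U$ or $>U$, Vaughan's identity \cite[Chapter 24]{Dav} reads
\[
\Lambda=\Lambda_{\le}+\mu_{\le}*\log-(\mu_{\le}*\Lambda_{\le})*1+\xi*\Lambda_{>},\qquad\qquad \xi=\mu_{>}*1 .
\]
We sum it against $e(\alpha n)$ over $n\le N$, $n\equiv l\pmod k$. The left side gives $S_{k,l}(\alpha)+O(\sqrt N)$,
and the first term on the right gives $O(U)$.

In the next two terms the first factor is $O(\LL)$ and is supported on $m\le U^2$.
For fixed $m$ the other variable runs over at most one class modulo $k$.
We remove the logarithm by partial summation and sum the geometric series. By \eqref{lin} with $s=k$, these two terms give
\[
\ll\LL\sum_{m\le U^2}\min\Big(\frac N{km},\frac1{\|km\alpha\|}\Big)\ll\frac{N\LL^2}{kZ}.
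\]

The last term gives $O(\LL)$ sums
\[
\Sigma=\sum_{M<m\le2M}\xi(m)\sum_{\substack{U<n\le N/m\\ mn\equiv l\,(k)}}\Lambda(n)\,e(\alpha mn),\qquad\qquad U\le M\le U^2 .
\]
Apply Cauchy's inequality in $m$, using $|\xi|\le\tau$ and $\sum_{m\le 2M}\tau^2(m)\ll M\LL^3$, and expand the square.
Since $(l,k)=1$, a pair $n,n'$ occurs only if $|n-n'|=kt$ with $0\le t\le N/(kM)$, and then $m$ runs over one class modulo $k$
in a subinterval of $(M,2M]$. There are $O(N/M)$ pairs for each $t$, so
\[
|\Sigma|^2\ll N\LL^5\Bigg(\frac Mk+\sum_{1\le t\le N/(kM)}\min\Big(\frac Mk,\frac1{\|k^2t\alpha\|}\Big)\Bigg).
\]
Both $M/k$ and $N/(kM)$ are at most $U^2/k\le N/(k^2Z)$, and $M/k\le N/(k^2t)$ throughout the sum.
Hence \eqref{lin} with $s=k^2$ gives $|\Sigma|^2\ll N^2\LL^6/(k^2Z)$. Altogether,
\[
S_{k,l}(\alpha)\ll\frac{N\LL^4}{kZ^{1/2}} .
\]
Summing this over the non-exceptional $k\le H$ and adding \eqref{bad}, we obtain the second bound in \eqref{G}.
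Thus \eqref{E2} holds, and together with \eqref{E1} it gives $\mathcal E^*\ll N^2\LL^{-A}$. \qed

\end{document}
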